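\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{Example}{Example}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\newcounter{para}[section]
\renewcommand\thepara{\thesection.\arabic{para}}
\newcommand\about[1]{\par\medskip\noindent\refstepcounter{para}\textbf{\thepara. #1.}\ }
\newcommand\step[1]{\par\smallskip\noindent\textit{#1.}\ }

\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\Z{\mathsf Z}
\newcommand\E{\mathsf E}
\newcommand\A{\mathcal A}
\newcommand\N{\mathcal N}
\newcommand\m{\mathfrak m}
\newcommand\n{\mathfrak n}
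\newcommand\tW{\widetilde W}
\newcommand\gl{\mathfrak{gl}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\res{res}

\begin{document}
\title[Simplicity of Gelfand-Tsetlin modules]{Simplicity of Gelfand-Tsetlin Modules over\\ Rational Galois Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futorny, Grantcharov, Ramirez and Zadunaisky proved that their module of BGG operators over a standard Galois order of type $A$ is simple if the numerators of the generators have no zeros on a lattice coset. We turn this into a necessary and sufficient condition for rational Galois orders over arbitrary complex reflection groups, at arbitrary characters. To each coset we attach modules indexed by the irreducible representations of a finite group, which is trivial in type $A$. They are simple and pairwise non-isomorphic if and only if the order has a system of generators whose numerators have no zeros on the coset. In that case they are all the simple Gelfand-Tsetlin modules supported there. In type $A$ we also give an exact criterion in terms of any prescribed system of standard generators.
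\end{abstract}
\maketitle

\section{Introduction}

The Gelfand-Tsetlin formulas realize $U(\gl(n))$ as an algebra of symmetric difference operators with rational coefficients. This point of view led to the Galois orders of Futorny and Ovsienko \cite{FO} and to the rational Galois orders of Hartwig \cite{Har}. An algebra $U$ of the latter kind is generated by the ring $\Gamma$ of polynomial invariants of a complex reflection group $G\subset\mathsf{GL}(V)$ and by finitely many $G$-invariant difference operators. The coefficients of these operators have prescribed denominators and arbitrary polynomial numerators, and their shifts generate a lattice $\Z\subset V$. A basic problem is to find the simple $U$-modules on which $\Gamma$ acts locally finitely with characters in a given coset $v+\Z$.

The natural candidates are the universal tableaux modules. Early, Mazorchuk and Vishnyakova \cite{EMV} gave a sufficient condition for their simplicity over orthogonal Gelfand-Tsetlin algebras. Futorny, Grantcharov, Ramirez and Zadunaisky realized such modules by BGG differential operators when $G$ is real \cite[Theorem 7.4]{FGRZ}. For standard Galois orders of type $A$ they proved that the module is simple if no numerator of the generators has a zero on $v+\Z$ \cite[Theorem 8.5]{FGRZ}. Mazorchuk and Vishnyakova \cite{MV} constructed modules in a wider geometric setting, again with sufficient conditions for simplicity.

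More is known for particular algebras. For $\gl(n)$, the necessity of the condition in the $1$-singular case is proved in \cite{GR}, and the socle of the universal module is described in \cite{FGRZ2}. For $\gl(n)$ and other Coulomb branches, the simple Gelfand-Tsetlin modules are classified by means of diagrammatic and convolution algebras in \cite{KTWWY,Web,SW}. These classifications rely on the special form of the numerators, which are products of linear functions.

Our first goal is an exact criterion with no restriction on the group, the shifts, the numerators or the character. The coset $v+\Z$ determines a finite group $\Pi$, and each irreducible representation $\rho$ of $\Pi$ gives a module $V(v,\rho)$. In type $A$ the group $\Pi$ is trivial and the only such module is that of \cite{FGRZ}. The main result, Theorem \ref{T:main}, says that \emph{the modules $V(v,\rho)$ are simple and pairwise non-isomorphic if and only if $U$ has a system of generators whose numerators have no zeros on $v+\Z$}. They then exhaust the simple modules with a character in $v+\Z$. For sufficiency it is enough to control the numerators at the extremal shifts, provided that the others do not vanish identically on the coset (Theorem \ref{T:suff}).

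Two difficulties arise outside type $A$. The coset need not have a most singular point, or \emph{seed}, from which to start an induction. Moreover, inequivalent shifts can lead to the same character of $\Gamma$, and their contributions can cancel. We overcome both by a convexity argument.

Our second goal is to decide simplicity from a \emph{prescribed} system of generators. We show that the literal converse of \cite[Theorem 8.5]{FGRZ} is false, and that simplicity is not even determined by the zero sets of the numerators. Theorem \ref{T:typeA} gives the exact condition for all standard Galois orders of type $A$, in terms of divided differences along lattice walks. If $U$ is flat over $\Gamma$, the criterion of Theorem \ref{T:main} reduces to finitely many polynomials (Theorem \ref{T:flat}). In type $A$ the literal converse then holds for the standard generators of least degree (Corollary \ref{C:typeA}). When $\Pi\neq1$, Theorem \ref{T:main} concerns all the $V(v,\rho)$ at once. For a single one of them we have only the less explicit criterion of Proposition \ref{P:single}.

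Several tools come from earlier work. The realization of the modules by germs of functions follows \cite{EMV,MV}. The use of completed bimodules goes back to \cite{DFO} and was developed for these orders by Webster \cite{Web}. Lemma \ref{L:morita}(a),(b) is the classical Morita equivalence behind his flag orders.

Section 2 collects facts on reflection groups, and Section 3 constructs the modules. The sufficient condition is proved in Section 4 and the criterion in Section 5. Section 6 deals with type $A$.

We work over $\CC$. \emph{Reflection} means pseudo-reflection, and reflection groups are finite. A Gelfand-Tsetlin module is one on which $\Gamma$ acts locally finitely; we do not require finite generation.

\section{Preliminaries on reflection groups}

\about{Traces}
Fix a reflection group $G\subset\mathsf{GL}(V)$. Let $\Lambda$ be the ring of polynomial functions on $V$, let $L$ be its fraction field, and put $\Gamma=\Lambda^G$. Let $R$ be the completion of $\Lambda$ at $0$ and $Q$ its fraction field. For $x\in V$ and $c\in L$ put $t_x(c)=c(\,\cdot+x)\in L\subset Q$, so that $g(t_xc)=t_{gx}(gc)$ for $g\in G$. We write $G_x$ for the stabilizer of $x$, and $\m_x\subset\Gamma$ for the kernel of evaluation at $x$.

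Choose an equation $\alpha$ for each reflecting hyperplane, and let $G_\alpha$ be its pointwise stabilizer. For a reflection subgroup $K\subset G$ set
\[
\Delta_K=\prod_\alpha\alpha^{|K\cap G_\alpha|-1},\qquad
\partial_K(p)=\sum_{g\in K}g(p/\Delta_K).
\]
We use the following classical facts, see \cite{LT,Hil}.
\begin{enumerate}[(R1)]
\item Stabilizers of points in a reflection group are reflection groups.
\item $\Lambda^K$ is a polynomial ring, $\Lambda$ is free over it, and the coinvariant algebra of $K$ affords the regular representation.
\item We have $g\Delta_K=\det(g)\Delta_K$ for $g\in K$, and $\Delta_K$ spans the socle of the coinvariant algebra. The map $\partial_K$ sends $\Lambda$ onto $\Lambda^K$, and $(p,q)\mapsto\partial_K(pq)$ is a perfect pairing over $\Lambda^K$.
\end{enumerate}
The same holds with $R$ in place of $\Lambda$. If $(p_i)$ and $(q_i)$ are dual bases, then
\begin{equation}\label{E:dual}
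b=\sum_i p_i\,\partial_K(q_ib)\qquad(b\in R).
\end{equation}
Hence $\End_{R^K}(R)$ is generated by $R$ and $\partial_K$. It contains the divided difference $\nabla_s=\alpha^{-1}(1-s)$ of every reflection $s\in K\cap G_\alpha$. For reflection subgroups $K'\subset K$ put
\[
\partial_{K/K'}(b)=\sum_{g\in K/K'}g(b\,\Delta_{K'}/\Delta_K)\qquad(b\in R^{K'}).
\]
Then $\partial_K=\partial_{K/K'}\partial_{K'}$, so $\partial_{K/K'}$ is an $R^K$-linear map $R^{K'}\to R^K$.

Finally, the Chinese remainder theorem and averaging give the following fact.
\begin{enumerate}[(R4)]
\item If $x_1,\dots,x_m$ lie in distinct $K$-orbits, the map $\Lambda^K\to\prod_iR^{K_{x_i}}$, $h\mapsto(t_{x_i}h)_i$, has dense image. The map $t_x$ identifies the completion of $\Gamma$ at $\m_x$ with $R^{G_x}$.
\end{enumerate}

\about{Submodules of coinvariant spaces}
Let $W\subset G$ be a reflection subgroup, $\m_W$ the maximal ideal of $R^W$, and $H=R/\m_WR$ the coinvariant algebra. For a finite-dimensional vector space $\rho$, the algebra $\End_{R^W}(R)$, which contains $R$ and $W$, acts on the first factor of $H_\rho=H\otimes\rho$.

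\begin{Lemma}\label{L:morita}
Let $K'\subset K\subset W$ be reflection subgroups and let $N\subset H_\rho^K$ be an $R^K$-submodule.
\begin{enumerate}[(a)]
\item $RN$ is stable under $\End_{R^K}(R)$ and $(RN)^K=N$. Every $\End_{R^K}(R)$-stable subspace $I\subset H_\rho$ equals $RI^K$.
\item An element $b\in H_\rho^{K'}$ lies in $RN$ if and only if $\partial_{K/K'}(R^{K'}b)\subset N$.
\item Let $I\subset H_\rho$ be an $R$-submodule stable under $\nabla_s$, for all $s$ in a set of reflections generating $W$. Then $I=H\otimes\rho'$ for a subspace $\rho'\subset\rho$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We have $\theta(pn)=\theta(p)n$ for $\theta\in\End_{R^K}(R)$, $p\in R$ and $n\in N$. This gives the first sentence of (a), and \eqref{E:dual} gives the second. Part (b) follows from (a), \eqref{E:dual} and the equality $\partial_{K/K'}(R^{K'}b)=\partial_K(Rb)$.

For (c), first let $\rho=\CC$ and $I\ne0$. Then $I$ contains the socle of $H$, so we can choose a nonzero homogeneous $h\in I$ of least degree. For the given reflections $\nabla_sh=0$, whence $sh=h$. Thus $h\in H^W=\CC$ and $I=H$. By Burnside's theorem $R$ and the given $\nabla_s$ generate $\End_\CC(H)$, which implies the general case.
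\end{proof}

\section{Modules over rational Galois orders}

\about{Rational operators and their numerators}
Let $L\#V$ be the algebra of finite sums $X=\sum_zc_zt_z$ with $c_z\in L$ and $z\in V$, and put $\supp X=\{z\mid c_z\neq0\}$. We call $X$ \emph{rational} if it is $G$-invariant and $\Delta_Gc_z\in\Lambda$ for all $z$. Its \emph{numerators} are then
\[
f_{X,z}=c_z\,\Delta_G/\Delta_{G_z}\qquad(z\in\supp X).
\]
They lie in $\Lambda^{G_z}$, because $|G_z|f_{X,z}=\partial_{G_z}(\Delta_Gc_z)$. Conversely, each $f\in\Lambda^{G_z}$ defines a rational operator
\[
T_z(f)=\sum_{g\in G/G_z}g(f\,\Delta_{G_z}/\Delta_G)\,t_{gz},
\]
whose numerator at $gz$ is a nonzero multiple of $g(f)$. For $\gamma,\gamma'\in\Gamma$ we have
\begin{equation}\label{E:bimod}
\gamma\,T_z(f)\,\gamma'=T_z(\gamma\,t_z(\gamma')f).
\end{equation}

From now on $\A$ is an algebra generated by $\Gamma$ and a finite set $\mathcal X$ of rational operators. We put $U=\A^\dagger$, where $\dagger$ is the anti-automorphism $ct_z\mapsto t_{-z}c$. The algebras $\A$ and $U$ are exactly the rational and co-rational Galois orders of \cite{Har,FGRZ}. The definition there allows as denominator the minimal relative invariant $d_\chi$ of any character $\chi$ of $G$, but every $d_\chi$ divides $d_{\det}=\Delta_G$.

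Let $\Z$ be the monoid generated by the supports of the elements of $\mathcal X$. We assume that $\Z$ is a group. This is no restriction for questions of simplicity, see \S\ref{par:compare}.

\about{The modules $V(v,\rho)$}
Fix $v\in V$ and put $O=v+\Z$. Set
\[
\tW=\{g\in G\mid gO=O\},\qquad W=\langle G_x\mid x\in O\rangle,\qquad \Pi=\tW/W.
\]
Here $W$ is a reflection group, normal in $\tW$, and $H$ will denote its coinvariant algebra. Points of $O$ that are conjugate under $G$ are conjugate under $\tW$.

The algebra $L\#\Z$ and the group $\tW$ act on finitely supported functions $F\colon O\to Q$ by
\[
(ct_zF)(x)=t_x(c)F(x+z),\qquad (wF)(x)=w(F(w^{-1}x)),
\]
and the $G$-invariant operators commute with $\tW$. Let $P$ be the space of those $W$-invariant functions $F$ that take values in $R$.

\begin{Lemma}\label{L:action}
Let $X$ be rational with support in $\Z$. Then $X$ preserves $P$, and
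\begin{equation}\label{E:action}
(XF)(x)=\sum_{z\in\supp X/G_x}\partial_{G_x/G_x\cap G_z}\bigl(a_{x,z}F(x+z)\bigr),
\end{equation}
where $a_{x,z}\in R^{G_x\cap G_z}$ is the product of $t_x(f_{X,z})$ and a unit.
\end{Lemma}
\begin{proof}
Put $K=G_x\cap G_z$, and note that $K\subset G_{x+z}$. The element $t_x(\alpha)$ equals $\alpha$ if $\alpha(x)=0$ and is a unit otherwise. Hence $t_x(c_z)=a_{x,z}\Delta_K/\Delta_{G_x}$ with $a_{x,z}$ as stated. For $g\in G_x$ we have $t_x(c_{gz})F(x+gz)=g\bigl(t_x(c_z)F(x+z)\bigr)$. Summing over each $G_x$-orbit gives \eqref{E:action}, and its right-hand side lies in $R$.
\end{proof}

The action is $R^W$-linear, so $\overline P=P/\m_WP$ carries commuting actions of $\A$ and $\Pi$. For a finite-dimensional $\Pi$-module $\rho$ put $M(\rho)=(\overline P\otimes\rho)^\Pi$. This is the space of finitely supported $\tW$-equivariant functions $O\to H_\rho$, with $\A$ acting by \eqref{E:action}. The functions supported on $\tW x$ form the generalized eigenspace of $\Gamma$ for $\m_x$. Evaluation at $x$ identifies this space with $H^{G_x}\otimes\rho$, of dimension $[W:G_x]\dim\rho$.

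\begin{Definition}
$V(v,\rho)$ is the direct sum of the duals of the generalized eigenspaces of $M(\rho)$, with $U$ acting by $X^\dagger\cdot\phi=\phi\circ X$. For the trivial representation we write $V(v)$.
\end{Definition}

Taking annihilators is a bijection between the submodules of $M(\rho)$ and those of $V(v,\rho)$. Likewise, $V(v,\rho)\cong V(v,\rho')$ if and only if $M(\rho)\cong M(\rho')$.

\about{Comparison with the modules of BGG operators}\label{par:compare}
The map sending $\gamma\in\Gamma$ to the function $x\mapsto t_x(\gamma)$ commutes with $\A$. By (R4), its transpose embeds $V(v)$ in $\Gamma^*$ as the span of the functionals $\phi\circ t_x$, with $\phi\in H^*$ and $x\in O$.

For real $G$, the module $V(\Omega,T(v))$ of \cite[Theorem 7.4]{FGRZ} is the same span, formed with the coinvariant algebra of a parabolic subgroup $W(\Psi)\supset W$. It equals $V(v)$ if $W(\Psi)=W$. Otherwise it contains $V(v)$ properly, by a dimension count, and is not simple. In \cite[\S8]{FGRZ} a direct factor of $W$ fixing $O$ pointwise is left out. This does not change the spaces $H^{G_x}$, so the module considered there is $V(v)$.

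If $\Z$ were not a group, there would be a nonzero additive map $\lambda\colon\Z\to\RR_{\ge0}$, which we may take $G$-invariant. It vanishes on every $z\in\Z$ of the form $gv-v$, since $\sum_kg^kz=0$. The functionals $\phi\circ t_{v+z}$ with $\lambda(z)>0$ would then span a nonzero proper submodule.

\section{A sufficient condition for simplicity}

Give $\E=\RR\otimes_\ZZ\Z$ a $\tW$-invariant inner product, and let $\overline W$ be the image of $\tW$ in its orthogonal group. Subtracting the barycenter of $\tW v$ maps $O$ equivariantly into $\mathbb Q\Z\subset\E$. In this section we thus regard $O$ as a coset of $\Z$ in $\E$. A \emph{vertex} of an operator $X$ is a vertex of the convex hull of $\supp X$ in $\E$.

\about{Propagation along an edge}
Let $N\subset M(\rho)$ be a submodule, and put
\[
N_x=\{F(x)\mid F\in N\},\qquad I_x=RN_x\subset H_\rho .
\]
By (R4), $N_x$ is an $R^{G_x}$-submodule of $H_\rho^{G_x}$, and $N$ consists of all $F\in M(\rho)$ with $F(x)\in N_x$ for every $x$. Moreover $I_{wx}=wI_x$ for $w\in\tW$, and $N_x=I_x^{G_x}$ by Lemma \ref{L:morita}(a).

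\begin{Lemma}\label{L:edge}
Let $X\in\A$ be rational, $z\in\supp X$, $x\in O$ and $y=x+z$. Suppose that $f_{X,z}(x)\ne0$ and that
\begin{enumerate}[(i)]
\item one of the groups $G_x$, $G_y$ contains the other;
\item $I_{y'}\subset I_x$ for every $y'\in\tW y\cap(x+\supp X)$ that is not in $G_xy$.
\end{enumerate}
Then $I_y\subset I_x$.
\end{Lemma}
\begin{proof}
Given $b\in N_y$, take $F\in N$ supported on $\tW y$ with $F(y)=b$. By (ii) and Lemma \ref{L:morita}(b), every term of \eqref{E:action} except possibly that of $z$ lies in $N_x$. So does their sum. Hence $\partial_{G_x/K}(a_{x,z}b)\in N_x$, where $K=G_x\cap G_y$ and $a_{x,z}$ is a unit of $R^K$. If $K=G_x$, this says that $N_y\subset N_x$. If $K=G_y$, then $N_y$ is an $R^K$-module, so $\partial_{G_x/K}(N_y)\subset N_x$, and Lemma \ref{L:morita}(b) gives $N_y\subset I_x$.
\end{proof}

\about{The submodules of $M(\rho)$}
We now show that suitable edges force $I_x$ to be constant.

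\begin{Theorem}\label{T:suff}
Let $\mathcal Y\subset\A$ be a finite set of rational operators whose supports generate $\Z$ as a monoid. Suppose that no numerator of any $X\in\mathcal Y$ vanishes identically on $O$, and that $f_{X,z}$ has no zero on $O$ whenever $z$ is a vertex of $X$. Then, for every $\rho$, each submodule of $M(\rho)$ has the form $M(\rho')$ for a subrepresentation $\rho'\subset\rho$. In particular, the modules $V(v,\rho)$ with $\rho$ irreducible are simple and pairwise non-isomorphic.
\end{Theorem}
\begin{proof}
Fix a submodule $N$. All operators $X$ below belong to $\mathcal Y$. Let $r$ be the largest norm of an element of their supports. Then
\begin{equation}\label{E:close}
y,\,wy\in x+\supp X\quad\Longrightarrow\quad|wy-y|\le2r.
\end{equation}
For $p\in\E$ put $\delta(p)=\min\{|wp-p|\mid 1\ne w\in\overline W\}$, with $\delta=\infty$ if $\overline W=1$. Some of the fixed spaces $\E^w$ may be real hyperplanes. We call these \emph{walls}, and we call the components of the complement of their union \emph{chambers}. For a chamber $C$ put $C_D=\{p\in C\mid\delta(p)>D\}$.

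\step{Step 1} \emph{There is $D\ge2r$ such that, for each chamber $C$, the space $I_x$ has a constant value $I_C$ on $O\cap C_D$.}

By \eqref{E:close} and Lemma \ref{L:edge},
\begin{equation}\label{E:deep}
I_{x+z}\subset I_x\quad\text{if }\ \delta(x)>2r,\ \ \delta(x+z)>2r\ \text{ and }\ f_{X,z}(x)\ne0 .
\end{equation}
The vertices of the operators in $\mathcal Y$ span $\E$ as a cone. So the monoid $\Z'$ that they generate is a subgroup of finite index in $\Z$.

The set $C_0$ is path-connected, being the complement in $C$ of finitely many subspaces of codimension at least two. Since $\delta$ is homogeneous, every $C_D$ is path-connected: move both endpoints radially outwards and dilate a path in $C_0$.

Let $x,x'\in O\cap C_D$ be congruent modulo $\Z'$. Approximate a path in $C_D$ from $x$ to $x'$ by a sequence in $x+\Z'$ whose consecutive differences lie in a fixed finite set. Write each element of that set, once and for all, as a sum of vertices. We obtain a walk from $x$ to $x'$ whose steps are vertices, and which stays within a distance $r'$ of the path, with $r'$ independent of $D$, $x$ and $x'$. Take $D=2r+2r'$. Then $\delta>2r$ along the walk, so \eqref{E:deep} gives $I_{x'}\subset I_x$. By symmetry, $I_x$ has a constant value $I_\xi$ on $\xi\cap C_D$ for each class $\xi\in O/\Z'$.

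Now let $z\in\supp X$ be arbitrary. The restriction of $f_{X,z}$ to $O$ is a nonzero polynomial in lattice coordinates, and $C_{D+2r}$ contains arbitrarily large balls. So $f_{X,z}(x)\ne0$ for some $x\in\xi\cap C_{D+2r}$. Then $x+z\in C_D$, and \eqref{E:deep} gives $I_{\xi+z}\subset I_\xi$. As the supports generate $\Z$ as a monoid, all the $I_\xi$ coincide.

\step{Step 2} \emph{The space $I=I_C$ does not depend on $C$.}

It suffices to treat adjacent chambers $C$ and $C'$. Let $s\in\overline W$ be the reflection in the wall between them, and let $\beta$ be an equation of that wall which is positive on $C$. Choose $p$ in the interior of the common facet, fixed only by $1$ and $s$. The points used below lie within a distance of $p$ that is bounded independently of $p$. After dilating $p$, we may therefore assume that every such point $q$ lies in $\overline C\cup\overline{C'}$ and satisfies $|wq-q|>D$ for $w\neq1,s$. In particular, condition (i) of Lemma \ref{L:edge} holds for any two of them. By \eqref{E:close}, the only point to be checked in condition (ii) is $y'=sy$.

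Choose $X$ whose support is not contained in the wall. This support is $s$-stable. So $\beta$ attains on it a maximum $m>0$ at a vertex $z$, and the minimum $-m$ at the vertex $sz$. We claim that
\[
I_{x+z}\subset I_x\subset I_{x-sz}\qquad\text{if }\beta(x)\ge0 .
\]
Apply Lemma \ref{L:edge} to the step $z$ from $x$, and to the step $sz$ from $x-sz$. In both cases the step that would lead to $sy$ has $\beta$-value $-m-2\beta(x)$. It can lie in $\supp X$ only if $sx=x$. Then $sy\in G_xy$ in the first case and $sy=y$ in the second. So (ii) is vacuous, and the claim follows.

Fix $k$ with $k|sz-z|>D$. Iterating the claim gives $I_C=I_{x+kz}\subset I_x\subset I_{x-k\,sz}=I_C$. Thus, near $p$, we have $I_x=I_C$ if $\beta(x)\ge0$, and symmetrically $I_x=I_{C'}$ if $\beta(x)\le0$.

Finally, pick $x\in O$ near $p$ with $\beta(x)\le0<\beta(x+z)$, and put $y=x+z$. Then $I_{sy}=I_{C'}=I_x$, so (ii) holds, and Lemma \ref{L:edge} gives $I_C\subset I_{C'}$. The opposite inclusion follows by symmetry. Note that $I$ is consequently $\tW$-stable.

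\step{Step 3} \emph{We have $I_x=I$ for all $x\in O$.}

Let $T=\{x\mid I\not\subset I_x\}$ and $\varepsilon=1$, or let $T=\{x\mid I_x\not\subset I\}$ and $\varepsilon=-1$. The set $T$ is $\tW$-stable. Suppose that it is not empty.

Say that a sequence $(x_n)$ has \emph{type} $W'$, a subgroup of $\overline W$, if $|wx_n-x_n|$ is bounded for $w\in W'$ and tends to infinity for $w\notin W'$. Constant sequences have type $\overline W$. Choose a sequence in $T$ of minimal type $W'$. By Steps 1 and 2, $W'\ne1$. So some $X$ has a vertex $z$ that is not fixed by $W'$. Choose a linear form $\lambda$ on $\E$ that is injective on $O$ and whose maximum on $\supp X$ is attained at $z$.

Replace $x_n$ by the point of $W'x_n$ at which $\varepsilon\lambda$ is largest; this preserves the type. Then each point $x_n+\varepsilon kz$ with $k\ge0$ maximizes $\varepsilon\lambda$ on its $W'$-orbit. Choose integers $k_n\to\infty$ such that $k_n=o(|wx_n-x_n|)$ for all $w\notin W'$.

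Let $n$ be large, and let $x$ and $y=x+z$ be consecutive members of the progression $x_n+\varepsilon kz$, $0\le k\le k_n$. Suppose that $wy=x+z'$ with $w\in\tW$ and $z'\in\supp X$. By \eqref{E:close}, the image of $w$ lies in $W'$.
\begin{itemize}
\item If $\varepsilon=1$, apply $\lambda$ to $x+z=w^{-1}x+w^{-1}z'$. Since $\lambda(w^{-1}x)\le\lambda(x)$ and $\lambda(w^{-1}z')\le\lambda(z)$, we get $wx=x$.
\item If $\varepsilon=-1$, then $\lambda(wy)\ge\lambda(y)\ge\lambda(x+z')=\lambda(wy)$, so $wy=y$.
\end{itemize}
In both cases $wy\in G_xy$, so condition (ii) of Lemma \ref{L:edge} is vacuous. Taking $w\in G_y$ in the first case, and $w\in G_x$ in the second, shows that (i) holds as well. Hence $I_y\subset I_x$.

It follows that $x_n+\varepsilon k_nz\in T$ for large $n$. The type of this sequence is the stabilizer of $z$ in $W'$, which contradicts minimality.

\step{Step 4} \emph{Conclusion.}

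By Step 3 and Lemma \ref{L:morita}(a), $I$ is stable under $\nabla_s$ for all reflections $s\in G_x$ and all $x\in O$. These reflections generate $W$, so $I=H\otimes\rho'$ by Lemma \ref{L:morita}(c). Since $I$ is $\tW$-stable, $\rho'$ is a subrepresentation, and $N=M(\rho')$.

In particular, $M(\rho)$ is simple if $\rho$ is irreducible. If $\rho_1\not\cong\rho_2$ are irreducible, then $M(\rho_1\oplus\rho_2)$ has only four submodules. None of them is the graph of an isomorphism $M(\rho_1)\to M(\rho_2)$.
\end{proof}

\section{Simplicity criterion}

\about{Completed bimodules}
Let $\mathcal B\supset\A$ be the algebra generated by all rational operators with support in $\Z$. It acts on $P$. Fix $x,y\in O$, let $P_y\subset P$ consist of the functions supported on $\tW y$, and define
\[
B=\Hom_{R^W}(P_y,R^{G_x}),\qquad \sigma\colon\mathcal B\to B,\quad\sigma(X)(F)=(XF)(x).
\]
Both $P_y$ and $R^{G_x}$ are free of finite rank over $R^W$. We view $\Gamma$-bimodules as modules over $\Gamma\otimes\Gamma$, and we denote by $\n$ the maximal ideal of this ring corresponding to $(x,y)$.

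\begin{Lemma}\label{L:completion}
A finitely generated subbimodule $\N\subset\mathcal B$ is finitely generated as a left $\Gamma$-module, and $\sigma$ identifies its $\n$-adic completion $\widehat\N$ with $R^{G_x}\sigma(\N)\subset B$.
\end{Lemma}
\begin{proof}
Choose $0\ne q\in\Gamma$ and a finite $G$-stable set $\Sigma\subset\Z$ with $q\N\subset\mathcal F^G$, where $\mathcal F=\bigoplus_{u\in\Sigma}\Lambda t_u$. The bimodule $\mathcal F$ is the coordinate ring of $V\times\Sigma$, with $\gamma\otimes\gamma'$ acting as the function $(p,u)\mapsto\gamma(p)\gamma'(p+u)$. It is finite over the left copy of $\Gamma$. Hence so is $\N$, and $\widehat\N$ is spanned by $\N$ over $R^{G_x}$.

The completion of $\mathcal F$ is the product of the completed local rings at the points $(p,u)$ with $p\in Gx$ and $p+u\in Gy$. A $G$-invariant element of this product is determined by its components with $p=x$, and for these $x+u\in\tW y$. Since completion is exact, the map
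\[
\sum_u c_ut_u\longmapsto\bigl(t_x(c_{y'-x})\bigr)_{y'\in\tW y}
\]
extends to an $R^{G_x}$-linear embedding of $\widehat\N$ in $Q^{\tW y}$.

By Dedekind's lemma, a tuple $(a_{y'})$ is determined by the map $F\mapsto\sum a_{y'}F(y')$ on $P_y$. For the tuple of $X$, this map is $\sigma(X)$.
\end{proof}

\about{The main theorem}
For $z\in\Z$ define an ideal of $\Lambda^{G_z}$ by
\[
J_z=\{f\in\Lambda^{G_z}\mid T_z(f\Lambda^{G_z})\subset\A\}.
\]
These ideals do not depend on the choice of generators, and $J_{gz}=gJ_z$. Let $S$ be any finite $G$-stable set that generates $\Z$ as a monoid.

\begin{Theorem}\label{T:main}
For every $v\in V$ the following conditions are equivalent.
\begin{enumerate}[(a)]
\item The modules $V(v,\rho)$, for $\rho$ irreducible, are simple and pairwise non-isomorphic.
\item For each $z\in\Z$, the ideal $J_z$ has no zero on $v+\Z$.
\item For each $z\in S$, the ideal $J_z$ has no zero on $v+\Z$.
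\item $\A$ is generated by $\Gamma$ and finitely many rational operators whose numerators have no zeros on $v+\Z$.
\end{enumerate}
If they hold and $x\in v+\Z$, then
\[
U/U\m_x\cong\bigoplus_{\rho\ \mathrm{irreducible}} V(v,\rho)^{\oplus\dim\rho}.
\]
In particular, the $V(v,\rho)$ are then the only simple $U$-modules in which the character $\m_x$ occurs. Their number is the number of conjugacy classes of $\Pi$.
\end{Theorem}
\begin{proof}
(a)$\Rightarrow$(b). Let $x,y\in O$, and put $\overline P_y=P_y/\m_WP_y$. Given a linear map $\phi\colon\overline P_y\to H^{G_x}$, the formula $(\theta F)(wx)=w\,\phi(w^{-1}F)$, for $w\in\tW$, defines a $\Pi$-equivariant map $\theta\colon\overline P_y\to\overline P_x$. It is well defined because $G_x\subset W$.

Now $\overline P=\bigoplus_\rho M(\rho)\otimes\rho^*$. The $M(\rho)$ are simple and pairwise non-isomorphic. Their endomorphisms are scalars, because their generalized eigenspaces are finite-dimensional. By the Jacobson density theorem, some element of $\A$ acts on $\overline P_y$ as $\theta$. Thus $\sigma(\A)$ maps onto
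\[
\Hom_\CC(\overline P_y,H^{G_x})=B/\m_WB .
\]
By Nakayama's lemma and Lemma \ref{L:completion},
\begin{equation}\label{E:full}
\widehat\N=B\quad\text{for all sufficiently large finitely generated subbimodules }\N\subset\A .
\end{equation}

Take $y=x+z$, fix such an $\N$, and put $\N'=\N+T_z(\Lambda^{G_z})$. This is a finitely generated subbimodule of $\mathcal B$, so $\widehat{\N'}=\widehat\N$ by Lemma \ref{L:completion}. Hence $\N'/\N$ is annihilated by some $\sum_i\gamma_i\otimes\gamma_i'\notin\n$. By \eqref{E:bimod}, the polynomial $f=\sum_i\gamma_i\,t_z(\gamma'_i)$ lies in $J_z$, and $f(x)=\sum_i\gamma_i(x)\gamma_i'(y)\neq0$.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Let $z\in S$. Since $S$ is $G$-stable, $J_z$ has no zero on the countable set $GO$. A complex vector space of finite dimension is not a countable union of proper subspaces. So some linear combination $f$ of generators of $J_z$ has no zero on $GO$. The numerators of $T_z(f)\in\A$ then have no zeros on $O$. Apply Theorem \ref{T:suff} to these operators.

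(b)$\Rightarrow$(d). For each $G$-orbit in $\bigcup_{X\in\mathcal X}\supp X$, choose an operator $Y_j=T_z(f)\in\A$ as in the previous paragraph. For all $c\in\CC$ outside a countable set, no numerator of any of the operators $X+c\sum_jY_j$, $X\in\mathcal X$, has a zero on $O$. These operators, the $Y_j$ and $\Gamma$ generate $\A$.

(d)$\Rightarrow$(a) follows from Theorem \ref{T:suff}.

Finally, assume (a). The rule $X\mapsto\bigl(F\mapsto(XF)(x)(0)\bigr)$ defines a homomorphism of right $\A$-modules
\[
\A/\m_x\A\longrightarrow\bigoplus_{y\in O/\tW}\overline P_y^{\,*}.
\]
The source is the direct limit of the finite-dimensional spaces $\N/\m_x\N$. By the proof of Lemma \ref{L:completion}, the right action of $\Gamma$ on these spaces involves only the characters $\m_y$ with $y\in O$. By \eqref{E:full}, for large $\N$ the generalized eigenspace for $\m_y$ is
\[
B/\m_xB=\Hom_{R^W}(P_y,\CC)=\overline P_y^{\,*}.
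\]
So the homomorphism is bijective, and applying $\dagger$ gives the stated decomposition. A simple module in which $\m_x$ occurs is a quotient of $U/U\m_x$, which proves the last assertions.
\end{proof}

\begin{Example}
Let $G$ be any reflection group and let $z_1,\dots,z_m\in V$ satisfy $\sum_ggz_j=0$. If $\A$ is generated by $\Gamma$ and the $T_{z_j}(1)$, then (d) holds for every $v$. So the theorem classifies all simple Gelfand-Tsetlin $U$-modules.
\end{Example}

\about{Flat orders}
Suppose that $U$ is flat over $\Gamma$, as is the case for $U(\gl(n))$ by \cite{Ovs}. We show that the criterion then involves only finitely many polynomials.

Take $S=\bigcup_{X\in\mathcal X}\supp X$. A \emph{walk} from $0$ to $z$ is a sequence of pairs $(X_i,z_i)$ with $X_i\in\mathcal X$, $z_i\in\supp X_i$ and $\sum z_i=z$. Its \emph{weight} is the polynomial $\prod_it_{z_1+\dots+z_{i-1}}(f_{X_i,z_i})$. Let $D_z\in\Lambda$ be the greatest common divisor of the weights of all walks from $0$ to $z$.

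\begin{Theorem}\label{T:flat}
Suppose that $U$ is flat as a left or as a right $\Gamma$-module.
\begin{enumerate}[(a)]
\item Each $J_z$ is generated by a nonzero polynomial $F_z$. So the conditions of Theorem \ref{T:main} hold if and only if no $F_z$, $z\in S$, has a zero on $v+\Z$.
\item Suppose also that no numerator of $\mathcal X$ vanishes identically on a translate of a reflecting hyperplane. Then the conditions hold if and only if no $D_z$, $z\in S$, has a zero on $v+\Z$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(a) Outside countably many hypersurfaces, $v$ satisfies condition (d) of Theorem \ref{T:main}. Hence $J_z\ne0$. Since $\Lambda^{G_z}$ is a polynomial ring, $J_z=F_z\mathfrak a$, where $\mathfrak a$ is the unit ideal or has height at least two. The extension $\Gamma\subset\Lambda^{G_z}$ is finite, so $\mathfrak a$ contains coprime nonzero elements $\gamma_1,\gamma_2\in\Gamma$.

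Let $Y\in T_z(F_z\Lambda^{G_z})$. Then $\gamma_1Y,\gamma_2Y\in\A$. If $\A$ is flat on the left, then
\[
\gamma_1\gamma_2Y\in\gamma_1\A\cap\gamma_2\A=\gamma_1\gamma_2\A,
\]
so $Y\in\A$. Thus $F_z\in J_z$. If $\A$ is flat on the right, use the finite extension $t_z(\Gamma)\subset\Lambda^{G_z}$ and \eqref{E:bimod} in the same way.

(b) Consider the set of $v$ for which the conditions fail, and the set of $v$ for which some $D_z$, $z\in S$, has a zero on $v+\Z$. Both are countable unions of hypersurfaces, the first by (a). It therefore suffices to compare them at a very general point $v$ of each irreducible hypersurface $\mathcal H\subset V$, that is, outside a countable union of proper closed subsets of $\mathcal H$.

If $\mathcal H$ is a translate of a reflecting hyperplane, no numerator has a zero on $v+\Z$. Then $v$ lies in neither set, because $D_z$ divides $f_{X,z}$.

Otherwise $\mathcal H$ is contained in none of the affine subspaces $\{p\mid gp-p=u\}$ with $g\neq1$ and $u\in\Z$. So $\tW=1$, and $M(\CC)$ has a basis of $\Gamma$-eigenvectors with distinct characters, indexed by $O$. By \eqref{E:action}, it is simple if and only if, for all $u\in\Z$ and $z\in S$, some walk from $0$ to $z$ has nonzero weight at $v+u$. As $v$ is very general, all these weights vanish at $v+u$ exactly when they all vanish on $\mathcal H+u$. This happens exactly when $D_z(v+u)=0$.
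\end{proof}

\about{Individual modules}
If $\Pi=1$, condition (a) of Theorem \ref{T:main} says just that $V(v)$ is simple. In general it is stronger.

\begin{Example}
Let $G=\{\pm1\}$ act on $\CC$, let $\mathcal X=\{T_1(f)\}$, and let $v=\frac12$. Then $W=1$ and $\Pi=G$. The two modules $M(\pm)$ consist of the even and of the odd functions on $\frac12+\ZZ$, with
\[
(T_1(f)F)(x)=\tfrac{f(x)}{x}F(x+1)-\tfrac{f(-x)}xF(x-1).
\]
For $f=1$ they are simple and non-isomorphic. For $f=2x+1$ they are still simple, but restriction to $x>0$ makes them isomorphic.
\end{Example}

For $X=\sum c_ut_u\in\A$ and $x,y\in O$, let $\res_{x,y}(X)\in\End(\rho)$ be the constant term of
\[
\sum_{w\in\tW/G_y}t_x(c_{wy-x})\,w(\Delta_W/\Delta_{G_y})\otimes\rho(w).
\]
This sum lies in $R\otimes\End(\rho)$, because $X$ preserves $P$.

\begin{Proposition}\label{P:single}
$V(v,\rho)$, with $\rho\ne0$, is simple if and only if $\res_{x,y}\colon\A\to\End(\rho)$ is surjective for all $x,y\in O$.
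\end{Proposition}
\begin{proof}
By Lemma \ref{L:morita}(b) with $N=0$, the pairing $\partial_{W/G_y}(ab)$ on $H^{G_y}$ is perfect. So $\Delta_W/\Delta_{G_y}$ spans the socle of $H^{G_y}$. Thus $\res_{x,y}(X)$ is the map induced by $X$ from the socle of the $\Gamma$-module $H^{G_y}\otimes\rho$ to the top of $H^{G_x}\otimes\rho$. If $M(\rho)$ is simple, all such maps occur by the density theorem. Conversely, suppose that they all occur. A nonzero submodule meets some socle, hence maps onto every top, and equals $M(\rho)$ by Nakayama's lemma.
\end{proof}

\section{Standard Galois orders of type $A$}

\about{The lattice of submodules}
Let $V=\CC^{\mu_1}\times\dots\times\CC^{\mu_l}$, with basis $e_{k,i}$ and coordinates $x_{k,i}$, and let $G=S_{\mu_1}\times\dots\times S_{\mu_l}$. Fix $l'\le l$ and put $S=\{\pm e_{k,i}\mid k\le l'\}$. The order $U$ is \emph{standard of type $A$} if $\A$ is generated by $\Gamma$ and nonzero operators $T_u(f_u)$, for $u=\pm e_{k,1}\in S$. For any $u\in S$ we write $f_u$ for the numerator of these generators at $u$. Up to a scalar, $f_{\mp e_{k,i}}$ is the polynomial $f^\pm_{k,i}$ of \cite[\S8]{FGRZ}.

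For $u=\pm e_{k,i}$ and $\gamma=\sum_jx_{k,j}^2$ we have $t_u(\gamma)-\gamma=1\pm2x_{k,i}$. So $\Gamma$ and $t_u(\Gamma)$ generate $\Gamma[x_{k,i}]=\Lambda^{G_u}$, and \eqref{E:bimod} gives
\begin{equation}\label{E:sat}
\Gamma\,T_u(f)\,\Gamma=T_u(f\Lambda^{G_u}).
\end{equation}
Without changing $O$, we choose $v$ so that any two entries of a row $k\le l'$ that differ by an integer are equal. Up to the order of its entries, $v$ is then a seed in the sense of \cite{FGRZ}. We have $\tW=W=G_v$, so $\Pi=1$.

Call a family $(I_x)_{x\in O}$ of ideals of $H$ \emph{admissible} if
\[
I_{wx}=wI_x,\qquad \nabla_sI_x\subset I_x,\qquad t_x(f_u)I_{x+u}\subset I_x
\]
for all $w\in W$, all reflections $s\in G_x$ and all $u\in S$.

\begin{Proposition}\label{P:lattice}
The map $N\mapsto(RN_x)_{x\in O}$ is a bijection from the submodules of $M(\CC)$ to the admissible families.
\end{Proposition}
\begin{proof}
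The operator $\partial_{G_x}$ is a scalar multiple of a product of divided differences \cite[Chapter IV]{Hil}. So the second condition means stability under $\End_{R^{G_x}}(R)$. By Lemma \ref{L:morita} and \eqref{E:action}, an admissible family therefore comes from the submodule $\{F\mid F(x)\in I_x\text{ for all }x\}$.

It remains to show that the family of a submodule $N$ satisfies the third condition. Let $F\in N$ be supported on $W(x+u)$, and let $h\in\Lambda^{G_u}$. If $u'\in Gu$ and $x+u'\in W(x+u)$, comparing sums of squares shows that $u'\in G_xu$. Put $K=G_x\cap G_u$. By \eqref{E:sat} and \eqref{E:action},
\[
(T_u(hf_u)F)(x)=\partial_{G_x/K}\bigl(t_x(h)\,a_{x,u}F(x+u)\bigr)\in N_x .
\]
The elements $t_x(h)$ are dense in $R^K$ by (R4). So $a_{x,u}F(x+u)\in RN_x$ by Lemma \ref{L:morita}(b).
\end{proof}

\about{Simplicity for prescribed generators}
Let $v=x_0,x_1,\dots,x_n=x$ be a sequence with steps $u_j=x_j-x_{j-1}\in S$. For each $j$, let $\theta_j$ be a product, possibly empty, of divided differences $\nabla_s$ with $s\in G_{x_j}$. Form the polynomial
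\[
\theta_n\Bigl(p_n\,\theta_{n-1}\bigl(p_{n-1}\cdots\theta_1(p_1)\bigr)\Bigr),
\]
which is $1$ if $n=0$. We call it a \emph{forward polynomial at $x$} if $p_j=t_{x_{j-1}}(f_{u_j})$ for all $j$. We call it a \emph{backward polynomial at $x$} if $p_j=t_{x_j}(f_{-u_j})$ for all $j$.

\begin{Theorem}\label{T:typeA}
$V(v)$ is simple if and only if, at every $x\in v+\Z$, some forward polynomial and some backward polynomial have nonzero constant term.
\end{Theorem}
\begin{proof}
In an admissible family, $I_v$ is $0$ or $H$ by Lemma \ref{L:morita}(c). By Proposition \ref{P:lattice}, $V(v)$ is simple if and only if the following two statements hold for all admissible families.
\begin{enumerate}[(1)]
\item If $I_v=H$, then $I_x=H$ for all $x$.
\item If $I_v=0$, then $I_x=0$ for all $x$.
\end{enumerate}

By the rule $\nabla_s(ab)=\nabla_s(a)b+s(a)\nabla_s(b)$, an ideal generated by a $\nabla_s$-stable set is $\nabla_s$-stable. So the ideals generated by the backward polynomials form the smallest admissible family with $I_v=H$. As $H$ is local, (1) is equivalent to the condition on backward polynomials.

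By (R3), taking annihilators $I\mapsto I^\perp$ is an inclusion-reversing involution on the ideals of $H$. A $\nabla_s$-stable ideal is $s$-stable, so the same rule shows that its annihilator is $\nabla_s$-stable. The involution turns the third admissibility condition into $t_x(f_u)I_x^\perp\subset I_{x+u}^\perp$. The smallest family of this dual kind with $I_v^\perp=H$ is generated by the forward polynomials. Hence (2) is equivalent to the condition on forward polynomials.
\end{proof}

\begin{Corollary}\label{C:typeA}
Let $U$ be a standard Galois order of type $A$.
\begin{enumerate}[(a)]
\item $V(v)$ is simple if the directed graph on $v+\Z$, with an arrow $x\to x+u$ whenever $f_u(x)\ne0$, is strongly connected.
\item Suppose that $U$ is flat over $\Gamma$ on one side. Then the operators $T_u(F_u)$ of Theorem \ref{T:flat} are standard generators, and $F_u$ divides the numerator at $u$ of every system of standard generators. For every $v$, the module $V(v)$ is simple if and only if no $F_u$, $u\in S$, has a zero on $v+\Z$.
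\end{enumerate}
\end{Corollary}
\begin{proof}
For (a), take all $\theta_j=1$ in Theorem \ref{T:typeA}. For (b), equation \eqref{E:sat} shows that $f_u\in J_u=(F_u)$, and then that $T_u(f_u)\in\Gamma\,T_u(F_u)\,\Gamma$. Now apply Theorem \ref{T:flat}(a).
\end{proof}

The hypothesis of \cite[Theorem 8.5]{FGRZ} says that all arrows in (a) are present. The next example shows that even strong connectivity is not necessary, and that the divided differences in Theorem \ref{T:typeA} cannot be omitted.

\begin{Example}
Let $V=\CC^2$, $G=\{1,s\}$, $v=0$ and $f_{\pm e_1}=f=x_1+2x_1^2+2x_2^2$. The only integral zero of $f$ is the origin. So no arrow leaves the origin, and all other arrows are present. The condition on backward polynomials holds with all $\theta_j=1$. For the sequence $0,\ e_1,\ e_1+e_2$, the forward polynomial $\nabla_s(p_2p_1)$ has constant term $\pm2$. This sequence can be continued to any $x\ne0$ without returning to the origin. Hence $V(v)$ is simple.

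Now replace $f$ by $f^2$, which has the same zeros. Then $p_1$ is always zero in $H$, so every forward polynomial at $x\neq0$ has zero constant term. Hence $V(v)$ is not simple.
\end{Example}

\begin{Remark}
In general none of these criteria can be made into an algorithm. Take $l'=l$, all $\mu_k=1$, $v=0$, and all $f_u$ equal to a nonzero polynomial $p$ with integer coefficients. If $p(x)=0$ for some $x\in\ZZ^l$, then evaluation at $x$ spans a proper submodule of $V(0)$. Otherwise $V(0)$ is simple. So simplicity is undecidable, by the negative solution of Hilbert's tenth problem \cite{Mat}.
\end{Remark}

\end{document}
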